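\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}
\hypersetup{unicode=true,colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:zf}}
\newtheorem*{thmC}{Theorem~\ref{thm:sep}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\let\leq\leqslant
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\SI}{\mathsf{SI}}
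\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\kcc}{\kappa\text{-}\mathsf{CC}_3}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\At}{\mathbb A}
\newcommand{\1}{\mathds 1}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle#1\rangle}

\title{Iterating Choiceless Chain Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A forcing is $\ccc_3$ if each of its predense sets has a countable predense subset. Bromham and Karagila \cite{BK} showed that the preservation of $\ccc_3$ by finite support iterations follows from Dependent Choice and implies that countable unions of countable sets are countable. We prove that it is equivalent to the Axiom of Countable Choice, and that so is its preservation by two-step iterations. This answers two of their questions. We obtain the corresponding equivalence for the $\kappa$-chain condition, for every uncountable $\kappa$. These results come from an iteration theorem which needs no choice, and which also shows that narrow forcings can be iterated, with no uniformity assumption, exactly when $\omega_1$ is regular. Finally, we show that the iteration theorem for separative forcings is strictly weaker than Countable Choice.
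\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine how much of the Axiom of Choice is needed to iterate the countable chain condition. Solovay and Tennenbaum \cite{ST} proved in $\ZFC$ that a finite support iteration of ccc forcings is ccc. Their theorem is what allows one to perform a long sequence of tasks by forcing without collapsing cardinals, and the consistency proof for Martin's Axiom rests on it.

Forcing and its iterations make sense over models of $\ZF$, but there the usual formulations of ccc are no longer equivalent. Karagila and Schweber \cite{KS} compared several of them and argued in favour of $\ccc_3$, which asks that every predense set have a countable predense subset. Ikegami and Schlicht \cite{IS} introduced the weaker notion of a narrow forcing, and proved an iteration theorem for it when the iterands come with a sequence of witnesses to their narrowness.

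Following a remark of Schlicht, Bromham and Karagila \cite{BK} studied the iteration of $\ccc_3$ itself. They placed the statement that finite support iterations preserve $\ccc_3$ between two choice principles. It follows from Dependent Choice ($\DC$), and it implies the Countable Union Theorem ($\CUT$), that a countable union of countable sets is countable. They asked for its exact strength, and whether two-step iterations require any choice \cite[Questions~5.3 and~5.4]{BK}.

We have three main results. The first answers both questions, and does so for all uncountable cardinals. We write $\kcc$ for the property that every predense set has a predense subset of well-ordered cardinality less than $\kappa$.

\begin{thmA}
For every uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa$ is regular and $\AC_{<\kappa}$ holds.
\item $\kcc$ is preserved by all finite support iterations.
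\item $\kcc$ is preserved by finite support iterations of length $\omega$.
\item $\kcc$ is preserved by two-step iterations.
\end{enumerate}
In particular, for $\ccc_3$ each of \textup{(2)--(4)} is equivalent to $\AC_\omega$.
\end{thmA}

Since $\AC_\omega$ lies strictly between $\CUT$ and $\DC$ (see \cite{Jech:AC,HR}), both bounds of \cite{BK} are improved. The proof of the upper bound in \cite{BK} uses countable elementary submodels, whose existence is equivalent to $\DC$, so a different method is needed. We attach a chain condition to each directed preorder $Z$: a forcing is \emph{$Z$-stable} if every order-preserving map from $Z$ to its Boolean completion has a largest value. We call $Z$ \emph{strongly $\sigma$-directed} if any countably many non-empty upward closed subsets of $Z$ have a common element. Our second result is a theorem of $\ZF$.

\begin{thmB}
Let $Z$ be a directed preorder. The $Z$-stable forcings are closed under finite support iterations if and only if $Z$ is strongly $\sigma$-directed.
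\end{thmB}

For $\ccc_3$ we take $Z$ to be the family of countable subsets of a predense set, and choice is used only to see that this $Z$ is strongly $\sigma$-directed. Taking $Z=\omega_1$ instead removes the uniformity assumption from the iteration of narrow forcings whenever $\omega_1$ is regular (Corollary~\ref{cor:narrow}).

Forcings here are preorders, as in \cite{KS,BK}, and our derivation of $\AC_\omega$ uses an iterand which is not separative. The last result shows that this cannot be avoided. Let $\SI$, \emph{separative iterability}, be the statement that every finite support iteration of separative $\ccc_3$ forcings has a $\ccc_3$ separative quotient.

\begin{thmC}
$\SI$ implies $\CUT$ and $\AC_\omega(\RR)$. However, if $\ZF$ is consistent, then so is $\ZF+\SI+{}$``there is an infinite Dedekind-finite set''. In particular, $\SI$ does not imply $\AC_\omega$.
\end{thmC}

We do not know the exact strength of $\SI$, and we close with this and some related questions.

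\section{Preliminaries}
We work in $\ZF$. Cardinals are well-ordered, and $\AC_\lambda$ states that every $\lambda$-sequence of non-empty sets has a choice function. We write $\AC_{<\kappa}$ when this holds for all $\lambda<\kappa$, and $\AC_\omega(\RR)$ for the restriction of $\AC_\omega$ to subsets of $2^\omega$.

A \emph{forcing} is a preorder with a maximum $\1$, and $q\leq p$ means that $q$ extends $p$. A set of conditions is \emph{open} if it is closed under extensions. For a non-empty set $X$, let $\At(X)$ consist of the members of $X$, pairwise incomparable, below a new maximum.

For $U\subseteq\PP$, let $U^\perp$ be the set of conditions incompatible with all members of $U$. Thus $U$ is predense when $U^\perp=\varnothing$. We write $U\preceq U'$ if every condition compatible with a member of $U$ is compatible with a member of $U'$. For open $U$ it suffices that every member of $U$ be compatible with a member of $U'$.

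The \emph{Boolean completion} $\BB(\PP)$ is the complete Boolean algebra of all $U\subseteq\PP$ with $U=U^{\perp\perp}$, ordered by inclusion. The supremum of a family is the result of applying ${}^{\perp\perp}$ to its union, and $U\preceq U'$ means exactly that $U^{\perp\perp}\subseteq U'^{\perp\perp}$. On open sets, ${}^{\perp\perp}$ commutes with finite intersections. We let $[p]=\{p\}^{\perp\perp}$. The sets $[p]$ form the \emph{separative quotient} of $\PP$, which is dense in $\BB(\PP)$. When a Boolean algebra is treated as a forcing, its zero is omitted.

Given an ordinal $\kappa>\omega$, a set is \emph{$\kappa$-small} if it is the range of a sequence of length less than $\kappa$. The family of $\kappa$-small subsets of $X$, ordered by inclusion, is denoted by $[X]^{<\kappa}$. A forcing is $\kcc$ if every predense set has a $\kappa$-small predense subset, so that $\ccc_3$ is the case $\kappa=\omega_1$.\footnote{We allow $\kappa$ to be an ordinal so that the definition can be used in a generic extension before $\kappa$ is known to be preserved. A forcing which is $\ccc_3$ in the extension is $\kcc$ there for every ordinal $\kappa>\omega$.}

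\begin{lemma}\label{lem:subset}
If $\PP$ is $\kcc$ and $U\subseteq\PP$, then $U\preceq U'$ for some $\kappa$-small $U'\subseteq U$.
\end{lemma}
\begin{proof}
Let $D$ be a $\kappa$-small predense subset of the predense set $U\cup U^\perp$. An extension of a member of $U$ is compatible with a member of $D$, and that member is not in $U^\perp$. So $U'=D\cap U$ works.
\end{proof}

Our iterations are those of \cite{BK}. A $\PP$-name $\dot\QQ$ for a forcing comes with a set $Q$ of names, including a name $\dot\1$ for the maximum, such that $\1\forces\dot q\in\dot\QQ$ for all $\dot q\in Q$, and such that whenever $p\forces\dot r\in\dot\QQ$ there is some $\dot q\in Q$ with $p\forces\dot q=\dot r$. Then $\PP\ast\dot\QQ$ is $\PP\times Q$ with the usual order. Any $U\subseteq\PP\ast\dot\QQ$ is itself a $\PP$-name for a subset of $\dot\QQ$, which we write as $\dot U$. That is,
\[\dot U^G=\{\dot q^G\mid\tup{p,\dot q}\in U\text{ for some }p\in G\}.\]

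\begin{lemma}\label{lem:names}
If $U,U'\subseteq\PP\ast\dot\QQ$ and $\1\forces\dot U\preceq\dot U'$, then $U\preceq U'$.
\end{lemma}
\begin{proof}
Suppose that $\tup{p,\dot q}$ extends a member of $U$. Then $p$ forces that $\dot q$ is compatible with a member of $\dot U'$. Hence there are $\tup{p_1,\dot q_1}\in U'$, a condition $p'\leq p,p_1$, and $\dot r\in Q$, such that $p'\forces\dot r\leq\dot q,\dot q_1$. So $\tup{p,\dot q}$ is compatible with $\tup{p_1,\dot q_1}$.
\end{proof}

In a finite support iteration $\tup{\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\delta}$ with limit $\PP_\delta$, the forcing $\PP_0$ is trivial, $\PP_{\alpha+1}=\PP_\alpha\ast\dot\QQ_\alpha$, and $\supp(p)=\{\alpha\mid p(\alpha)\neq\dot\1\}$ is finite for every condition $p$. We regard $\PP_\alpha$ as a subset of $\PP_\delta$ by padding with $\dot\1$, and we identify two-step iterations with iterations of length $2$. An iteration \emph{of} forcings with some property is one in which each $\dot\QQ_\alpha$ is forced to have that property. We write $U\res\alpha=\{p\res\alpha\mid p\in U\}$.

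\begin{lemma}\label{lem:compat}
Let $p,q\in\PP_\delta$ and $\alpha\leq\delta$.
\begin{enumerate}
\item If $p\res\alpha$ and $q\res\alpha$ are compatible in $\PP_\alpha$ and $\supp(p)\cap\supp(q)\subseteq\alpha$, then $p$ and $q$ are compatible.
\item If $q\in\PP_\alpha$, then $p$ is compatible with $q$ if and only if $p\res\alpha$ is compatible with $q$ in $\PP_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a common extension of $p\res\alpha$ and $q\res\alpha$, and continue it by $p(\xi)$ for $\xi\in\supp(p)\setminus\alpha$ and by $q(\xi)$ at all other coordinates from $\alpha$ on. By induction on the coordinates, the result extends $p$ and $q$. Part (2) follows, since restriction preserves the order.
\end{proof}

\section{Finite support iterations and countable choice}
\subsection{Background}
Three formulations of ccc are separated in \cite{KS}: maximal antichains are countable, all antichains are countable, and $\ccc_3$. The last is the strongest, and under $\DC$ it is equivalent to the genericity of $\1$ over all suitable countable models. Bromham and Karagila use this characterisation to prove their iteration theorem \cite[\S3.4]{BK}. For their lower bound \cite[\S3.2]{BK}, they iterate $\omega$ many atomic forcings and read off an enumeration from a countable predense set. The following theorem closes the gap between the two bounds.

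\begin{theorem}\label{thm:main}
For every uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa$ is regular and $\AC_{<\kappa}$ holds.
\item $\kcc$ is preserved by all finite support iterations.
\item $\kcc$ is preserved by finite support iterations of length $\omega$.
\item $\kcc$ is preserved by two-step iterations.
\end{enumerate}
In particular, for $\ccc_3$ each of \textup{(2)--(4)} is equivalent to $\AC_\omega$.
\end{theorem}

We first derive (1) from (4). We then introduce stable forcings, prove their iteration theorem in $\ZF$, and use it to derive (2) from (1).

\subsection{Iterability implies choice}\label{subs:lower}
Given forcings $\tup{\QQ_i\mid i<\lambda}$ with $\lambda>0$, let $\dot\QQ$ be the $\At(\lambda)$-name which each $i<\lambda$ forces to equal $\check\QQ_i$. Forcing with $\At(\lambda)$ adds no sets, so $\dot\QQ$ is forced to be $\kcc$ if every $\QQ_i$ is. As $i$ is a minimal condition, for each $\dot q\in Q$ there is a unique $\dot q[i]\in\QQ_i$ which $i$ forces to be the value of $\dot q$. Every member of $\QQ_i$ arises in this way. Two conditions $\tup{i,\dot q}$ and $\tup{j,\dot r}$, with $i,j<\lambda$, are compatible exactly when $i=j$ and $\dot q[i]$ is compatible with $\dot r[i]$.

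The next argument has a topological analogue in Herrlich's theorem that countable sums of Lindel\"of spaces are Lindel\"of if and only if $\AC_\omega$ holds \cite{Herrlich}.

\begin{proposition}\label{prop:lower}
Let $\kappa$ be an uncountable cardinal. If two-step iterations preserve $\kcc$, then $\AC_{<\kappa}$ holds and $\kappa$ is regular.
\end{proposition}
\begin{proof}
Let $\tup{A_i\mid i<\lambda}$ be non-empty sets, where $0<\lambda<\kappa$. Let $\QQ_i$ be the partial order obtained from $\At(A_i)$ by adding a least element. All conditions of $\QQ_i$ are compatible, so every singleton is predense and $\QQ_i$ is $\kcc$. The forcing $\At(\lambda)$ is $\kappa$-small, and so $\At(\lambda)\ast\dot\QQ$ is $\kcc$ by assumption. The set
\[D=\{\tup{i,\dot q}\mid i<\lambda,\ \dot q[i]\in A_i\}\]
is predense. Take a $\kappa$-small predense $D'\subseteq D$ and fix a well-ordering of it. For each $i<\lambda$, some member of $D'$ is compatible with $\tup{i,\dot\1}$, and so has first coordinate $i$. If $\tup{i,\dot q}$ is the least such member, we choose $\dot q[i]$ from $A_i$.

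Now suppose that $\tup{\kappa_i\mid i<\lambda}$ is a sequence of non-zero ordinals cofinal in $\kappa$, with $\lambda<\kappa$. Take $\QQ_i=\At(\kappa_i)$, which is $\kappa$-small, and define $D$ as above with $A_i=\kappa_i$. For every $i<\lambda$ and $\xi<\kappa_i$, a predense subset of $D$ must contain some $\tup{i,\dot q}$ with $\dot q[i]=\xi$. It therefore maps onto $\kappa$ and is not $\kappa$-small, contradicting the assumption.
\end{proof}

The proof uses only the values of names. It therefore does not depend on which sets of names are used to form the iteration, and it still works if we identify $p$ with $q$ whenever $p\leq q\leq p$.

\subsection{Stable forcings}
Throughout, $Z$ is a non-empty preorder. A \emph{tail} of $Z$ is a non-empty upward closed subset.

\begin{definition}
For an ordinal $\kappa>\omega$, we say that $Z$ is \emph{strongly $\kappa$-directed} if every sequence of tails of length less than $\kappa$ has non-empty intersection. When $\kappa=\omega_1$ we say \emph{strongly $\sigma$-directed}.
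\end{definition}

In $\ZFC$, for a cardinal $\kappa$, this says that every subset of size less than $\kappa$ has an upper bound. In $\ZF$ it also includes a small amount of choice. Note that $\kappa$ itself is strongly $\kappa$-directed if and only if it is regular.

\begin{definition}
A forcing $\PP$ is \emph{$Z$-stable} if for every increasing family $\tup{U_z\mid z\in Z}$ of subsets of $\PP$ there is some $z\in Z$ such that $\bigcup_{y\in Z}U_y\preceq U_z$.
\end{definition}

Here ``increasing'' means that $y\leq z$ implies $U_y\subseteq U_z$. Applying ${}^{\perp\perp}$, we see that $\PP$ is $Z$-stable if and only if every order-preserving map $Z\to\BB(\PP)$ has a largest value.

\begin{lemma}\label{lem:regular}
Let $\mu$ be an infinite regular cardinal. Then $\PP$ is $\mu$-stable if and only if $\BB(\PP)$ has no antichain of size $\mu$.
\end{lemma}
\begin{proof}
If $\tup{b_\xi\mid\xi<\mu}$ is an antichain, then $\xi\mapsto\bigvee_{\eta<\xi}b_\eta$ has no largest value. Conversely, suppose that $\tup{c_\xi\mid\xi<\mu}$ is increasing with no largest value. The elements $c_\xi-\bigvee_{\eta<\xi}c_\eta$ are pairwise disjoint. They are non-zero for unboundedly many $\xi$, as otherwise the sequence would be eventually constant. By regularity they give an antichain of size $\mu$.
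\end{proof}

The next lemma is the key to limit stages. For each regular $\mu$, either we can intersect $\mu$ many tails of $Z$, or $Z$-stability gives us a chain condition at $\mu$.

\begin{lemma}\label{lem:dichotomy}
Let $Z$ be directed and let $\mu$ be an infinite regular cardinal. If some $\mu$-sequence of tails of $Z$ has empty intersection, then every $Z$-stable forcing is $\mu$-stable.
\end{lemma}
\begin{proof}
Let $\tup{S_i\mid i<\lambda}$ be a sequence of tails with empty intersection, with $\lambda\leq\mu$ as small as possible. Then $\lambda$ is a cardinal, and it is infinite because $Z$ is directed. Let $g(z)$ be the least $i$ such that $z\notin S_i$. The map $g\colon Z\to\lambda$ is order-preserving. It is also unbounded, since $\bigcap_{j\leq i}S_j\neq\varnothing$ for each $i<\lambda$.

If $\tup{b_\xi\mid\xi<\mu}$ is an antichain in $\BB(\PP)$, then $z\mapsto\bigvee_{\xi<g(z)}b_\xi$ is order-preserving and has no largest value, so $\PP$ is not $Z$-stable. Now apply Lemma~\ref{lem:regular}.
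\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $Z$ is strongly $\kappa$-directed.
\begin{enumerate}
\item Every $\kcc$ forcing is $Z$-stable.
\item Every $Z$-stable forcing forces that $\check Z$ is strongly $\check\kappa$-directed.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\tup{U_z\mid z\in Z}$ be increasing with union $U$. By Lemma~\ref{lem:subset} there are $p_i\in U$, for $i<\lambda$ with $\lambda<\kappa$, such that $U\preceq\{p_i\mid i<\lambda\}$. Each set $\{z\mid p_i\in U_z\}$ is a tail, and $U\preceq U_z$ for any $z$ in their intersection.

For (2), suppose that $\lambda<\kappa$ and that $p$ forces $\dot S$ to be a $\check\lambda$-sequence of tails of $\check Z$. Fix $i<\lambda$. The sets $\{q\leq p\mid q\forces\check z\in\dot S(\check\imath)\}$ increase with $z$, and their union is dense below $p$. By stability one of them is predense below $p$. Therefore $T_i=\{z\mid p\forces\check z\in\dot S(\check\imath)\}$ is non-empty, and it is clearly upward closed. If $z\in\bigcap_{i<\lambda}T_i$, then $p$ forces that $\check z$ belongs to every term of $\dot S$.
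\end{proof}

\subsection{Iterability in \texorpdfstring{$\ZF$}{ZF}}
\begin{theorem}\label{thm:zf}
Let $Z$ be a directed preorder. The $Z$-stable forcings are closed under finite support iterations if and only if $Z$ is strongly $\sigma$-directed.
\end{theorem}

We treat successor and limit stages in separate lemmas.

\begin{lemma}\label{lem:succ}
If $\PP$ is $Z$-stable and $\1\forces``\dot\QQ$ is $\check Z$-stable'', then $\PP\ast\dot\QQ$ is $Z$-stable.
\end{lemma}
\begin{proof}
Let $\tup{U_z\mid z\in Z}$ be an increasing family of subsets of $\PP\ast\dot\QQ$ with union $U$. The names $\dot U_z$ are forced to form an increasing family of subsets of $\dot\QQ$ with union $\dot U$. Let
\[D_z=\{p\in\PP\mid p\forces\dot U\preceq\dot U_z\}.\]
These sets increase with $z$, and their union is dense because $\dot\QQ$ is forced to be stable. As $\PP$ is stable, some $D_z$ is predense. Then $\1\forces\dot U\preceq\dot U_z$, and $U\preceq U_z$ by Lemma~\ref{lem:names}.
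\end{proof}

In the second case below we close off under a function and split the support of a condition at the closure point. This device is familiar from $\ZFC$ (see \cite[Chapter~16]{Jech:ST}), and in the limit step of \cite{BK} a countable model plays the same role. Here the function is defined by taking least ordinals, so no choices are made.

\begin{lemma}\label{lem:limit}
Let $Z$ be strongly $\sigma$-directed, and let $\PP_\delta$ be a finite support iteration of limit length. If $\PP_\alpha$ is $Z$-stable for all $\alpha<\delta$, then so is $\PP_\delta$.
\end{lemma}
\begin{proof}
Let $\tup{U_z\mid z\in Z}$ be an increasing family of subsets of $\PP_\delta$ with union $U$. We may assume that these sets are open, so it suffices to find $z$ such that every $p\in U$ is compatible with a member of $U_z$. For $\alpha<\delta$, the set
\[T_\alpha=\{z\in Z\mid U\cap\PP_\alpha\preceq U_z\cap\PP_\alpha\text{ in }\PP_\alpha\}\]
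is a tail, since $\PP_\alpha$ is $Z$-stable. By Lemma~\ref{lem:compat}(2) we have the following.
\begin{itemize}
\item[$(\ast)$] If $z\in T_\alpha$ and $p\in\PP_\delta$ is compatible with a member of $U\cap\PP_\alpha$, then $p$ is compatible with a member of $U_z$.
\end{itemize}
Let $\mu=\cf(\delta)$, which is a regular cardinal, and fix a cofinal set $C\subseteq\delta$ of order type $\mu$.

\emph{Case 1: every $\mu$-sequence of tails of $Z$ has non-empty intersection.} Take $z\in\bigcap_{\alpha\in C}T_\alpha$. Each $p\in U$ belongs to $\PP_\alpha$ for some $\alpha\in C$, so $(\ast)$ applies to it.

\emph{Case 2: some $\mu$-sequence of tails of $Z$ has empty intersection.} Then $\mu>\omega$, and by Lemma~\ref{lem:dichotomy} each $\PP_\alpha$ with $\alpha<\delta$ is $\mu$-stable. Fix $\alpha<\delta$. The sets $(U\cap\PP_\beta)\res\alpha$, for $\beta\in C$, increase with $\beta$ and have union $U\res\alpha$. So there is a least $h(\alpha)\in C$ above $\alpha$ such that
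\[U\res\alpha\preceq(U\cap\PP_{h(\alpha)})\res\alpha\quad\text{in }\PP_\alpha.\]
Let $\alpha_0=0$, $\alpha_{n+1}=h(\alpha_n)$, and $\gamma=\sup_n\alpha_n$. As $\mu>\omega$, we have $\gamma<\delta$. Take $z\in T_\gamma$.

Given $p\in U$, choose $n$ such that $\supp(p)\cap\gamma\subseteq\alpha_n$. There is some $q\in U\cap\PP_{\alpha_{n+1}}$ such that $q\res\alpha_n$ is compatible with $p\res\alpha_n$. Since $\supp(q)\subseteq\gamma$, we have $\supp(p)\cap\supp(q)\subseteq\alpha_n$, and so $p$ is compatible with $q$ by Lemma~\ref{lem:compat}(1). As $q\in U\cap\PP_\gamma$, it follows from $(\ast)$ that $p$ is compatible with a member of $U_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
If $Z$ is strongly $\sigma$-directed, argue by induction on the length. The trivial forcing is $Z$-stable, and Lemmas~\ref{lem:succ} and~\ref{lem:limit} cover the other stages.

Otherwise, some $\omega$-sequence of tails has empty intersection. Since $Z$ is directed, $\At(2)$ is $Z$-stable in every generic extension, its completion being finite. Consider the finite support iteration of $\omega$ copies of $\At(2)$. The Boolean values of ``$n$ is the first stage at which $0$ is chosen'' form an antichain of size $\omega$. By Lemmas~\ref{lem:regular} and~\ref{lem:dichotomy}, the iteration is not $Z$-stable.
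\end{proof}

\begin{corollary}\label{cor:stable}
If $Z$ is strongly $\kappa$-directed, then every finite support iteration of $\kcc$ forcings is $Z$-stable.
\end{corollary}
\begin{proof}
We show by induction that each $\dot\QQ_\alpha$ is forced to be $\check Z$-stable. If this holds below $\alpha$, then $\PP_\alpha$ is $Z$-stable by Theorem~\ref{thm:zf}. By Lemma~\ref{lem:transfer}(2), $Z$ remains strongly $\kappa$-directed after forcing with $\PP_\alpha$, and we apply Lemma~\ref{lem:transfer}(1) in that extension. Theorem~\ref{thm:zf} now applies to the whole iteration.
\end{proof}

A forcing is \emph{narrow} if all well-orderable antichains of its Boolean completion are countable.\footnote{This is the formulation in \cite{BK}. It agrees with the original one when $\omega_1$ is regular \cite[\S3.1]{IS}.} Ikegami and Schlicht \cite{IS} prove that uniform iterations of narrow forcings are narrow, and observe that other iterations can collapse $\omega_1$ when it is singular. We can now see that a singular $\omega_1$ is the only obstruction.

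\begin{corollary}\label{cor:narrow}
An uncountable cardinal $\kappa$ is regular if and only if the forcings whose Boolean completions have no antichain of size $\kappa$ are closed under finite support iterations. In particular, the narrow forcings are closed under finite support iterations if and only if $\omega_1$ is regular.
\end{corollary}
\begin{proof}
Suppose that $\kappa$ is regular, and argue as in Corollary~\ref{cor:stable} with $Z=\kappa$. If $\PP_\alpha$ is $\kappa$-stable, then it preserves the regularity of $\kappa$ by Lemma~\ref{lem:transfer}(2), so $\dot\QQ_\alpha$ is forced to be $\kappa$-stable by Lemma~\ref{lem:regular}. Hence the iteration is $\kappa$-stable, and Lemma~\ref{lem:regular} gives the conclusion.

If $\kappa$ is singular, use the second iteration from Proposition~\ref{prop:lower}. The completions of its iterands are power sets of ordinals below $\kappa$, so they have no antichain of size $\kappa$. The completion of the iteration has an atom for each pair $\tup{i,\xi}$ with $\xi<\kappa_i$, so it has such an antichain.
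\end{proof}

\subsection{Iterability in \texorpdfstring{$\ZF+\AC_{<\kappa}$}{ZF with choice for small families}}
It remains to choose the right $Z$. This requires choice only for sequences from the set that we wish to shrink.

\begin{proposition}\label{prop:local}
Let $\kappa$ be an uncountable regular cardinal. Let $X$ be a set such that every sequence of fewer than $\kappa$ non-empty subsets of $X^{<\kappa}$ has a choice function. If $\PP_\delta$ is a finite support iteration of $\kcc$ forcings and $\tup{U_x\mid x\in X}$ is a family of subsets of $\PP_\delta$, then there is a $\kappa$-small $Y\subseteq X$ such that $\bigcup_{x\in X}U_x\preceq\bigcup_{x\in Y}U_x$.
\end{proposition}
\begin{proof}
We check that $Z=[X]^{<\kappa}$ is strongly $\kappa$-directed. Given tails $\tup{S_i\mid i<\lambda}$ with $\lambda<\kappa$, choose $f_i\in X^{<\kappa}$ with $\ran f_i\in S_i$. By regularity, the lengths of the $f_i$ are bounded by some $\nu<\kappa$. Thus $\bigcup_{i<\lambda}\ran f_i$ is the image of a subset of $\lambda\times\nu$. It is therefore $\kappa$-small, and it belongs to every $S_i$.

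By Corollary~\ref{cor:stable}, $\PP_\delta$ is $Z$-stable. Apply this to the increasing family $Y\mapsto\bigcup_{x\in Y}U_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1)$\Rightarrow$(2), let $D$ be predense and apply Proposition~\ref{prop:local} with $X=D$ and $U_x=\{x\}$. The implication (2)$\Rightarrow$(3) is trivial. For (3)$\Rightarrow$(4), continue a two-step iteration by trivial forcings. By Lemma~\ref{lem:compat}(2), a subset of $\PP_2$ is predense in $\PP_2$ if and only if it is predense in $\PP_\omega$. Proposition~\ref{prop:lower} gives (4)$\Rightarrow$(1).

Finally, for infinite $\lambda$, the principle $\AC_\lambda$ is equivalent to $\AC_{<\lambda^+}$ and implies that $\lambda^+$ is regular. So for $\kappa=\lambda^+$, and in particular for $\kappa=\omega_1$, condition (1) is just $\AC_\lambda$.
\end{proof}

\begin{corollary}
Every well-orderable family of non-empty sets has a choice function if and only if finite support iterations preserve $\kcc$ for every uncountable successor cardinal $\kappa$.\qed
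\end{corollary}

\section{Separative iterability does not imply \texorpdfstring{$\AC_\omega$}{countable choice}}
The choice function in Proposition~\ref{prop:lower} was read from conditions which the separative quotient identifies. In this section we allow only separative iterands and pass to the separative quotient of the iteration, which gives the principle $\SI$ from the introduction. It follows from $\AC_\omega$, since the preimage of a predense subset of the quotient is predense.

\begin{theorem}\label{thm:sep}
$\SI$ implies $\CUT$ and $\AC_\omega(\RR)$. However, if $\ZF$ is consistent, then so is $\ZF+\SI+{}$``there is an infinite Dedekind-finite set''. In particular, $\SI$ does not imply $\AC_\omega$.
\end{theorem}

\subsection{Consequences of separative iterability}
The second half of the next proof parallels the theorem of Herrlich and Strecker that the discrete space $\omega$ is Lindel\"of only if $\AC_\omega(\RR)$ holds \cite{HS}.

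\begin{proposition}\label{prop:seplower}
$\SI$ for two-step iterations implies $\CUT$ and $\AC_\omega(\RR)$.
\end{proposition}
\begin{proof}
Let $\tup{A_n\mid n<\omega}$ be countable sets, which we may assume have at least two elements each. Form $\At(\omega)\ast\dot\QQ$ as in \S\ref{subs:lower}, with $\QQ_n=\At(A_n)$. Both iterands are separative and $\ccc_3$. The completion of the iteration is the power set of $S=\bigcup_n\{n\}\times A_n$. The separative quotient contains all singletons, and a subset of it is predense exactly when it covers $S$. Applying $\ccc_3$ to the cover by singletons shows that $S$ is countable. This proves $\CUT$.

Next take $A_n=2$ for all $n$. For each $g\colon\omega\to2$ there is some $\dot q\in Q$ with $\dot q[n]=g(n)$ for all $n$, and $[\tup{\1,\dot q}]$ is the graph of $g$. Given non-empty sets $X_n\subseteq2^\omega$, define $g_{n,x}$ for $x\in X_n$ by setting $g_{n,x}(2k+1)=x(k)$, and $g_{n,x}(2k)=1$ if and only if $k=n$. Cover $\omega\times2$ by the graphs of these functions, together with the singletons of all points not of the form $\tup{2n,1}$. Enumerate a countable subcover. Its first member containing $\tup{2n,1}$ is $g_{n,x}$ for a unique $x\in X_n$, and we choose this $x$.
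\end{proof}

In Cohen's first model $\CUT$ holds and $\AC_\omega(\RR)$ fails (see \cite{HR}). So $\CUT$ does not suffice even to iterate a countable separative forcing with a finite one.

\subsection{The model}
We use the analogue of Cohen's first model in which the generic sets are subsets of $\omega_1$. Force over $L$ with the countable partial functions $\omega_1\times\omega_1\to2$. Let $G$ be generic, let $a_\xi\in2^{\omega_1}$ be its $\xi$th column, and let
\[A=\{a_\xi\mid\xi<\omega_1\},\qquad W=L(A).\]
The forcing is $\sigma$-closed, so in $W$ every countable sequence of ordinals belongs to $L$, and $\omega_1$ is regular. For $s\in2^{<\omega_1}$ let $N_s=\{a\in A\mid s\subseteq a\}$. By genericity, each $N_s$ is infinite.

For finite $F\subseteq A$, let $\OD_F$ be the class of sets definable in $W$ from ordinals, $A$, and members of $F$. As usual, this class and an injection of it into the ordinals are definable in $W$ from $A$ and the members of $F$. Since $W=L(A)$, every set in $W$ lies in some $\OD_F$. Each $N_s$ lies in $\OD_\varnothing$.

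The following is the continuity lemma of Halpern and L\'evy \cite{HL}, adapted to this model. We include its standard proof.

\begin{lemma}\label{lem:cont}
Suppose that $u\in\OD_F$, that $x_1,\dots,x_k\in A\setminus F$ are distinct, and that $W\models\varphi(x_1,\dots,x_k,u)$. Then there are $s_i\subseteq x_i$ in $2^{<\omega_1}$ such that the sets $N_{s_i}$ are disjoint from $F$ and from each other, and $W\models\varphi(y_1,\dots,y_k,u)$ whenever $y_i\in N_{s_i}$ for all $i$.
\end{lemma}
\begin{proof}
Replace $u$ by its definition. Write $F=\{a_\eta\mid\eta\in e\}$ and $x_i=a_{\xi_i}$, and let $c=e\cup\{\xi_1,\dots,\xi_k\}$. Take $p\in G$ forcing that the statement holds in $L(\dot A)$. A permutation $\pi$ of the columns fixes $\dot A$ and sends $\dot a_\xi$ to $\dot a_{\pi\xi}$.

Let $p_c$ be the restriction of $p$ to the columns in $c$. Given $q\leq p_c$, some $\pi$ fixes $c$ pointwise and moves the other columns of $p$ away from those of $q$. Then $\pi p$ is compatible with $q$ and forces the statement. Hence $p_c$ forces it too.

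Choose $\gamma<\omega_1$ such that the domain of $p_c$ is contained in $c\times\gamma$ and the $a_\zeta\res\gamma$, for $\zeta\in c$, are distinct. Let $s_i=x_i\res\gamma$. If $y_i=a_{\zeta_i}\in N_{s_i}$ for all $i$, take a permutation $\pi$ which fixes $e$ pointwise and sends each $\xi_i$ to $\zeta_i$. Then $\pi p_c\in G$, and it forces the statement for $y_1,\dots,y_k$.
\end{proof}

It follows that $A$ is Dedekind-finite in $W$. Indeed, an injection $f\colon\omega\to A$ in $\OD_F$ would have some $f(n)\notin F$, and continuity applied to ``$x=f(n)$'' would make some $N_s$ a singleton.

\subsection{Iterability in the model}
From now on we work in $W$. Fix a finite support iteration $\PP_\delta$ of $\ccc_3$ forcings, and a finite $E\subseteq A$ such that the whole iteration is in $\OD_E$. Let $\BB_\alpha=\BB(\PP_\alpha)$. We will show that $\BB_\alpha\subseteq\OD_E$ for all $\alpha\leq\delta$.

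For $\alpha<\beta$, the map $\BB_\alpha\to\BB_\beta$ which computes $b^{\perp\perp}$ in $\PP_\beta$ belongs to $\OD_E$. By Lemma~\ref{lem:compat}(2), it sends $[p]$ to $[p]$ for every $p\in\PP_\alpha$. So if $\BB_\alpha\subseteq\OD_E$ and $p\in\PP_\alpha$, then $[p]$, as computed in $\BB_\beta$, is in $\OD_E$.

\begin{lemma}\label{lem:sups}
Let $F\supseteq E$ be a finite subset of $A$, and let $X\subseteq\BB_\alpha\cap\OD_F$. Then $\bigvee X=\bigvee Y$ for some countable $Y\subseteq X$, and $\bigvee X\in\OD_F$.
\end{lemma}
\begin{proof}
The injection of $\OD_F$ into the ordinals turns a countable sequence from $X$ into a countable sequence of ordinals, which is in $L$. Hence $X^{<\omega_1}\subseteq\OD_F$, and in particular it is well-orderable. Proposition~\ref{prop:local}, with $U_x=x$, gives $Y$. An enumeration of $Y$ lies in $\OD_F$, and therefore so does $\bigvee Y$.
\end{proof}

\begin{lemma}\label{lem:sepsucc}
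If $\alpha<\delta$ and $\BB_\alpha\subseteq\OD_E$, then $\BB_{\alpha+1}\subseteq\OD_E$.
\end{lemma}
\begin{proof}
Write $\BB=\BB_{\alpha+1}$. We remove parameters one at a time. It suffices to show that if $F\supseteq E$ is finite, $a\in A\setminus F$, and $b\in\BB\cap\OD_{F\cup\{a\}}$, then $b\in\OD_F$.

For $x\in A\setminus F$, let $b_x$ be the element of $\BB$ defined by substituting $x$ for $a$ in a fixed definition of $b$. If this does not define an element of $\BB$, let $b_x=0$. Put
\[r_x=b_x-\bigvee\{c\in\BB\cap\OD_F\mid c\leq b_x\}.\]
The function $x\mapsto r_x$ is in $\OD_F$, and no non-zero element of $\BB\cap\OD_F$ lies below any $r_x$. Since $N_s\in\OD_F$, it follows that
\begin{equation}\label{eq:inf}
\bigwedge_{x\in N_s}r_x=0\quad\text{whenever }N_s\cap F=\varnothing.
\end{equation}
We will show that every $r_x$ is $0$. Then $b=b_a$ is a supremum of elements of $\OD_F$, and Lemma~\ref{lem:sups} completes the proof.

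Suppose otherwise. Let $U=\bigcup_x r_x$, a non-empty open subset of $\PP_\alpha\ast\dot\QQ_\alpha$, and take $\tup{p_0,\dot q_0}\in U$. Applying Lemma~\ref{lem:subset} in the extension by $\PP_\alpha$, we find $p\leq p_0$ and a name $\dot f$ such that
\[p\forces\dot f\colon\omega\to\dot U\text{ and }\dot U\preceq\ran\dot f.\]
Let $d=[p]\wedge\bigvee_x r_x$. Then $d\neq0$, as it contains $\tup{p,\dot q_0}$, and $d\in\OD_F$, as $[p]\in\OD_E$. Fix a finite $F'\supseteq F$ with $\dot f\in\OD_{F'}$, and let
\[C=\{\tup{p',\dot q}\in U\mid p'\leq p\text{ and }p'\forces\dot q=\dot f(\check n)\text{ for some }n<\omega\}.\]

First, $d\leq\bigvee_{c\in C}[c]$. The conditions $\tup{p_1,\dot q_1}\in U$ with $p_1\leq p$ are dense in $d$. For such a condition, $p_1$ forces that $\dot q_1$ is compatible with some value of $\dot f$, and this value lies in $\dot U$. So there are $n$, a condition $\tup{p_2,\dot q}\in U$, and $p'\leq p_1,p_2$ forcing that $\dot q=\dot f(\check n)$ and that $\dot q$ is compatible with $\dot q_1$. As $U$ is open, $\tup{p',\dot q}\in C$, and it is compatible with $\tup{p_1,\dot q_1}$.

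Second, $[c]\in\OD_{F'}$ for each $c\in C$. Indeed, if $c=\tup{p',\dot q}$ and $p'\forces\dot q=\dot f(\check n)$, then
\[[c]=[p']\wedge\{\tup{p'',\dot r}\mid p''\forces\dot r\leq\dot f(\check n)\}^{\perp\perp}.\]
The first factor is in $\OD_E$ by the assumption on $\BB_\alpha$, and the second is in $\OD_{F'}$.

Each $c\in C$ satisfies $[c]\leq r_x$ for some $x\in A\setminus F$. If $x\notin F'$, then Lemma~\ref{lem:cont}, applied over $F'$, gives some $N_s$ disjoint from $F'$ such that $[c]\leq r_y$ for all $y\in N_s$. This contradicts \eqref{eq:inf}. So $x\in F'\setminus F$. Listing $F'\setminus F$ as $x_1,\dots,x_k$, we conclude that
\[d\leq r_{x_1}\vee\dots\vee r_{x_k}.\]

Apply Lemma~\ref{lem:cont} to this inequality, now over $F$. We obtain sets $N_{s_i}$ disjoint from $F$ such that $d\leq r_{y_1}\vee\dots\vee r_{y_k}$ whenever $y_i\in N_{s_i}$ for all $i$. In a complete Boolean algebra $\bigwedge_y(u\vee r_y)=u\vee\bigwedge_y r_y$, so we can take infima one coordinate at a time to get
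\[d\leq\bigvee_{i=1}^k\ \bigwedge_{y\in N_{s_i}}r_y.\]
By \eqref{eq:inf} the right-hand side is $0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The first assertion is Proposition~\ref{prop:seplower}. We have seen that $A$ is infinite and Dedekind-finite in $W$, so $\AC_\omega$ fails there. It remains to verify $\SI$ in $W$.

We prove by induction that $\BB_\alpha\subseteq\OD_E$. This is clear for $\alpha=0$, and Lemma~\ref{lem:sepsucc} is the successor step. If $\alpha$ is a limit, then every $p\in\PP_\alpha$ belongs to an earlier stage, so $[p]\in\OD_E$. Each $b\in\BB_\alpha$ is the supremum of $\{[p]\mid p\in b\}$, and so $b\in\OD_E$ by Lemma~\ref{lem:sups}.

Thus $\BB_\delta\subseteq\OD_E$. By Lemma~\ref{lem:sups}, every subset of $\BB_\delta$ has a countable subset with the same supremum. Hence $\BB_\delta$ is $\ccc_3$, and so is its dense subset, the separative quotient of $\PP_\delta$.
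\end{proof}

The proof did not use the separativity of the iterands. In $W$, every finite support iteration of $\ccc_3$ forcings has a well-orderable $\ccc_3$ Boolean completion, although by Theorem~\ref{thm:main} some of these iterations are not themselves $\ccc_3$.

\section{Open questions}
Theorem~\ref{thm:main} settles the strength of the iteration theorem for the forcings considered in \cite{KS,BK}. For separative forcings, Theorem~\ref{thm:sep} gives only bounds.

\begin{question}
Is $\SI$ equivalent to a choice principle which does not mention forcing? Does it follow from $\CUT+\AC_\omega(\RR)$?
\end{question}

For preorders, two-step iterations already have the full strength of the iteration theorem. Our proof of this passes through $\AC_\omega$, so it does not apply in the separative case.

\begin{question}
Does $\SI$ for two-step iterations imply $\SI$?
\end{question}

Finally, the consistency proof for Martin's Axiom needs bookkeeping and a reduction to small forcings, as well as an iteration theorem. We therefore ask a variant of \cite[Question~5.2]{BK}.

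\begin{question}
Over which models of $\ZF+\AC_\omega$ does some finite support iteration of $\ccc_3$ forcings force Martin's Axiom for $\ccc_3$ forcings and $\aleph_1$ many dense sets?
\end{question}

\end{document}
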